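\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\hA}{\widehat{\mathbf{A}}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
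\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pTr}{pTr}

\begin{document}

\title{Extremal weight projectors in all types and for all $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the annular category of a quantum group, modulo an evaluation of its essential circles, encodes all weight-preserving maps between representations. The criterion holds in every Lie type, over every commutative ring and for every value of $q$, and it extends to all Levi subalgebras. After inverting explicit combinations of essential circles, we obtain an extremal weight projector for every dominant weight. These idempotents categorify the Weyl orbit sums, together with their multiplication rule.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be a reductive Lie algebra with Cartan subalgebra $\h$, weight lattice $\Lambda$ and Weyl group $W$. Its representation ring $\Z[\Lambda]^W$ has two distinguished bases indexed by dominant weights:
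\begin{itemize}
\item the Weyl characters, which for $\mathfrak{sl}_2$ are the Chebyshev polynomials of the second kind;
\item the orbit sums $m_\lambda=\sum_{\mu\in W\lambda}e^\mu$, which for $\mathfrak{sl}_2$ and $\lambda\neq0$ are the Chebyshev polynomials of the first kind.
\end{itemize}
The second basis records extremal weight spaces, and it multiplies by the rule
\begin{equation}\label{eq:mult}
m_\lambda m_\mu=\sum_{\nu\text{ dominant}} c_{\lambda\mu}^\nu m_\nu,\qquad
c_{\lambda\mu}^\nu=\#\{(\lambda',\mu')\in W\lambda\times W\mu : \lambda'+\mu'=\nu\}.
\end{equation}

Projections onto weight spaces are not intertwiners, so planar diagrams cannot express them. Queffelec and Wedrich \cite{QW1} discovered that annular diagrams can. They proved that the affine Temperley--Lieb category over $\mathbb C$ at $q=1$, with essential circles set to zero, embeds fully faithfully into the category of $\h$-representations, and they categorified \eqref{eq:mult} for $\mathfrak{sl}_2$. In \cite{QW2} they extended the embedding to $\mathfrak{gl}_n$ and categorified the power sums. Lacabanne, Tubbenhauer and Vaz \cite{LTV} then presented the representation categories of all Levi subalgebras of $\mathfrak{gl}_n$. They assume that $q$ is not a root of unity, or that $q=1$ in characteristic zero, and they evaluate essential circles using independent variables.

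In this paper we remove the restrictions on the type, the ground ring and $q$, and we replace genericity by a necessary and sufficient condition.

\subsection{Main results}
Let $\A$ be the category of annular diagrams labeled by tilting modules for Lusztig's quantum group over $\cA=\Z[q^{\pm1/N}]$, see Definition~\ref{def:A}. For $\mathfrak{sl}_2$ and $\mathfrak{gl}_n$ this is, up to sums and summands, the affine Temperley--Lieb category and the annular web category. Put $R=\cA[\Lambda]$. A ring homomorphism $t\colon R\to k$ amounts to a commutative ring $k$, a value of $q^{1/N}$ and a $k$-point of the maximal torus. It defines a quotient $\A_t$, in which the essential circle labeled $Z$ is evaluated to $t(\ch Z)$, and a functor $\varphi_t$ from $\A_t$ to $\Lambda$-graded $k$-modules. For a root $\alpha$ and $m\in\Z$ set
\[
\delta_{\alpha,m}=1-q^{m(\alpha,\alpha)}e^\alpha\in R .
\]
We prove the following.
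\begin{itemize}
\item The functor $\varphi_t$ is fully faithful if and only if every $t(\delta_{\alpha,m})$ is a unit (Theorem~\ref{thm:cartan}). Over an algebraically closed field, $\A_t$ fails to be semisimple in all other cases, so no other functor can do better. We also compute the determinant of $\varphi_t$ on every morphism space (Theorem~\ref{thm:det}).
\item For a Levi subalgebra $L$, the analogous functor to $L$-representations is full if and only if $t(\delta_{\alpha,m})$ is a unit for all $m$ and all roots $\alpha$ outside $L$. Its kernel is then generated by finitely many relations, each supported on a single strand (Theorem~\ref{thm:levi}).
\item Inverting the products $\prod_\alpha\delta_{\alpha,m}$ in $\A$ gives a monoidal category, which contains an extremal weight projector $T_\lambda$ for every dominant $\lambda$. Its Karoubi envelope has Grothendieck ring $\Z[\Lambda]^W$, with $[T_\lambda]=m_\lambda$, and $T_\lambda\otimes T_\mu\cong\bigoplus_\nu T_\nu^{\oplus c^\nu_{\lambda\mu}}$ (Theorems~\ref{thm:proj} and~\ref{thm:product}).
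\end{itemize}
For $q\neq1$, the superposition of annular diagrams does not in general descend to $\A_t$, as was observed in \cite{LTV}. This is why the last result localizes at essential circles instead of evaluating them.

\subsection{Annular categories and vector-valued characters}
For generic $q$, annular diagrams describe free equivariant modules over the quantum coordinate algebra, see Cautis--Kamnitzer \cite{CK}. These are quantum Harish-Chandra bimodules. From this point of view the Cartan case of our criterion, over $\mathbb C$ and away from roots of unity, reflects the familiar semisimplicity of category $\mathcal O$ at generic weights. Kalmykov and Safronov \cite{KS} construct a monoidal parabolic restriction functor after a localization like ours, and Mudrov \cite{Mud} studies semisimplicity for quantum conjugacy classes in classical types. At roots of unity, Vu \cite{Vu} proves full faithfulness of a different restriction functor on diagonal bimodules. None of these results is used below.

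Our functor is a version of the vector-valued characters of Etingof and Kirillov \cite{EK}. To find a basis of annular diagrams we combine two known ideas. One is the cellular structure of tilting modules \cite{AST}. The other is the use of canonical bases and leading terms to prove that vector-valued class functions form a free module, as in Baumann \cite{Bau} and Xiao--Zhu \cite{XZ}. When the source is the unit object, Theorem~\ref{thm:det} is an integral form of the PRV determinant \cite{PRV,JL}, and its proof follows the classical pattern of divisibility and degree count. Xiao and Zhu compute a related determinant for algebraic groups in characteristic $p>2$. For $\mathfrak{sl}_2$, compare \cite{GL,MDSA}.

\section{Annular categories and extremal weight projectors}

\subsection{Tilting modules}
Fix a root datum of finite type with weight lattice $\Lambda$, dominant weights $\Lambda^+$, roots $\Sigma\supset\Sigma^+$ and simple roots $\alpha_i$ for $i\in I$. We assume that there are $\omega_i\in\Lambda$ with $\la\omega_i,\alpha_j^\vee\ra=\delta_{ij}$. This holds for the full weight lattice of any semisimple Lie algebra, and for $\mathfrak{gl}_n$. Choose a positive definite $W$-invariant form $\Lambda\times\Lambda\to\frac1N\Z$ with $(\alpha,\alpha)\in2\Z$ for all roots $\alpha$. A subset $J\subset I$ defines a Levi root datum $L$ with the same lattice and form. We mark its data by an index $L$, and all our results apply to it.

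By a \emph{module} we mean a $\Lambda$-graded module over Lusztig's divided power quantum group \cite{Lus} that is free of finite rank over $\cA=\Z[q^{\pm1/N}]$. We write $|x|$ for the weight of a vector, $X_k=k\otimes_\cA X$, and $\Hom_\h(X,Y)$ for the weight-preserving $\cA$-linear maps. The generators $E_i$ and $F_i$ act on tensor products as $E_i\otimes1+K_i\otimes E_i$ and $F_i\otimes K_i^{-1}+1\otimes F_i$, where $K_ix=q^{(\alpha_i,|x|)}x$. The braiding $c_{X,Z}\colon X\otimes Z\to Z\otimes X$ is given by
\begin{equation}\label{eq:braid}
c_{X,Z}^{-1}(z\otimes x)=q^{-(|x|,|z|)}\sum_{\gamma\geq0}\Theta_\gamma(x\otimes z),
\qquad \Theta_0=1,\quad\Theta_\gamma\in U^-_{-\gamma}\otimes U^+_\gamma .
\end{equation}
Apart from their leading terms, $c_{X,Z}$ and its inverse thus lower the weight in $X$ and raise the weight in $Z$. The braiding $c^L$ of $L$ is obtained by keeping only the terms with $\gamma\in\Z\Sigma_L$. We write $X^\vee$ for the dual with coevaluation $\one\to X^\vee\otimes X$.

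A module has a \emph{Weyl filtration} if it is filtered by Weyl modules $\Delta(\lambda)$, and a \emph{good filtration} if it is filtered by dual Weyl modules $\nabla(\lambda)$. It is \emph{tilting} if it has both. We use the following standard facts.
\begin{itemize}
\item[(F1)] If $M$ has a Weyl filtration and $M'$ a good filtration, then $\Ext^1(M,M')=0$, and $\Hom(M,M')$ commutes with base change.
\item[(F2)] Both classes are closed under tensor products and under restriction to Levi subalgebras. Duality exchanges them.
\item[(F3)] For $\lambda\in\Lambda^+$ there is a tilting module $Q(\lambda)$ with maps $\Delta(\lambda)\hookrightarrow Q(\lambda)\twoheadrightarrow\nabla(\lambda)$. The cokernel of the first is filtered by $\Delta(\mu)$'s, and the kernel of the second by $\nabla(\mu)$'s, with $\mu<\lambda$. Over a field, indecomposable tilting modules are classified by their highest weight, which has multiplicity one.
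\item[(F4)] For all $i$ and $a$, the kernel of $F_i^a$ on $\nabla(\lambda)$ is spanned by a subset of the dual canonical basis.
\end{itemize}
Facts (F1) and (F3) hold because generalized $q$-Schur algebras are split quasi-hereditary, see \cite[Ch.~29]{Lus}, \cite{Dot} and \cite[\S4]{Rou}. For (F2) see \cite[Ch.~27]{Lus} and \cite{Par,Kan}, and for (F4) see \cite[14.3.2, 14.4.11]{Lus}.

By (F1) and (F3), a module filtered by $\nabla(\mu_1),\dots,\nabla(\mu_r)$ is a quotient of $\bigoplus_aQ(\mu_a)$ by a submodule with a good filtration. If the module is tilting, this surjection splits. Dually, a module filtered by $\Delta(\mu_1),\dots,\Delta(\mu_r)$ embeds in $\bigoplus_aQ(\mu_a)$, and the cokernel has a Weyl filtration.

For a module $M$ and $\lambda\in\Lambda^+$ put
\[
M_0^\lambda=\{m\in M_0: F_i^{\la\lambda,\alpha_i^\vee\ra+1}m=0\text{ for all }i\}.
\]
Frobenius reciprocity, the tensor identity and the presentation of $\Delta(\lambda)$ over $U^-$ give
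\begin{equation}\label{eq:frob}
\Hom(\Delta(\lambda),M\otimes\nabla(\lambda))\cong M_0^\lambda .
\end{equation}
The isomorphism takes the matrix coefficient between the two highest weight vectors.

\begin{lemma}\label{lem:adapted}
If $M$ has a good filtration, then $M_0$ has a basis $B$, with weights $\lambda_b\in\Lambda^+$ for $b\in B$, such that:
\begin{enumerate}
\item for every $\lambda\in\Lambda^+$, the $b$ with $\lambda-\lambda_b\in\Lambda^+$ form a basis of $M_0^\lambda$;
\item $\sum_b\la\lambda_b,\alpha_i^\vee\ra=\sum_{j\geq1}\rk M_{j\alpha_i}$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a dual Weyl module, take the dual canonical basis and $\lambda_b=\sum_i\epsilon_i(b)\omega_i$, where $\epsilon_i(b)$ is the largest $a$ with $F_i^ab\neq0$. Then (1) is (F4). The map $F_i^j\colon M_0\to M_{-j\alpha_i}$ is surjective over the fraction field, so exactly $\rk M_{j\alpha_i}$ basis vectors have $\epsilon_i(b)\geq j$. This gives (2).

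By \eqref{eq:frob}, (F1) and (F2), the functor $M\mapsto M_0^\lambda$ is exact on modules with a good filtration. In an extension we can therefore lift each basis vector $b$ of the quotient into $M_0^{\lambda_b}$. Both properties are preserved.
\end{proof}

\subsection{The annular category}

\begin{definition}\label{def:A}
The objects of $\A$ are the tilting modules. The $\cA$-module $\A(X,Y)$ is spanned by symbols $[Z,f]$, where $Z$ is tilting and $f\in\Hom(Z\otimes X,Y\otimes Z)$. These are linear in $f$ and satisfy
\[
[Z,(1\otimes a)f]=[Z',f(a\otimes1)]\qquad\text{for } f\colon Z\otimes X\to Y\otimes Z',\ a\colon Z'\to Z .
\]
Composition is given by $[Z',f'][Z,f]=[Z'\otimes Z,(f'\otimes1)(1\otimes f)]$.
\end{definition}

One pictures $f$ as a planar diagram whose two $Z$-ends are joined around the annulus. The morphisms $[\one,f]$ are called \emph{planar}. Superposition of diagrams makes $\A$ monoidal \cite{CK,MS}, with
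\begin{equation}\label{eq:tensor}
\begin{aligned}
1_{X'}\otimes[Z,f]&=[Z,(1_{X'}\otimes f)(c^{-1}_{X',Z}\otimes1_X)],\\
[Z,f]\otimes1_{X'}&=[Z,(1_Y\otimes c_{Z,X'})(f\otimes1_{X'})].
\end{aligned}
\end{equation}
We need three families of morphisms, each of the form $[Z,\mathrm{id}]$. They are the \emph{essential circle} $O_Z\in\A(\one,\one)$, the \emph{wrap} $D_{X,Z}\in\A(X\otimes Z,Z\otimes X)$, and the \emph{full wrap} $\xi_Z=D_{\one,Z}\in\A(Z,Z)$.

\begin{remark}
The morphism spaces of $\A$ do not change if $Z$ is restricted to a full monoidal subcategory that generates all tilting modules under sums and summands. The same holds after base change. Any web presentation of such a subcategory therefore turns $\A$ into the category of the same webs drawn in an annulus. This applies to Temperley--Lieb diagrams and $\mathfrak{gl}_n$ webs \cite{CKM,Eli}, and over $\mathbb C(q)$ to the webs of \cite{Kup,BERT,BER}.
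\end{remark}

\subsection{Link with weight spaces}
Recall that $R=\cA[\Lambda]$. For $[Z,f]\in\A(X,Y)$ define $\Phi[Z,f]\in R\otimes\Hom_\h(X,Y)$ by
\begin{equation}\label{eq:Phi}
\Phi[Z,f](x)=\sum_z q^{(|x|,|z|)}e^{|z|}\,(1\otimes z^*)f(z\otimes x),
\end{equation}
where $z$ runs through a weight basis of $Z$. This is well defined by the cyclicity of the trace. It is a functor, because the scalar factor is multiplicative in $|z|$. From \eqref{eq:braid} we obtain
\begin{equation}\label{eq:values}
\Phi(1_X\otimes O_Z)=(\ch Z)\,1_X,\qquad \Phi(\xi_X)=q^{(\mu,\mu)}e^\mu\ \text{ on }X_\mu .
\end{equation}

Fix $X$ and $Y$, and consider the tilting module $M=X^\vee\otimes Y$, for which $M_0=\Hom_\h(X,Y)$. Let $\A_{<\lambda}\subset\A(X,Y)$ be the span of the $[Q(\mu),f]$ with $\mu<\lambda$. It contains $[Z,f]$ whenever all weights of $Z$ are less than $\lambda$.

\begin{lemma}\label{lem:lead}
Let $\ell(f)\in M_0$ be the coefficient of $e^\lambda$ in $\Phi[Q(\lambda),f]$. The image of $\ell$ is $M_0^\lambda$, and $\ell(f)=0$ implies $[Q(\lambda),f]\in\A_{<\lambda}$.
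\end{lemma}
\begin{proof}
Encode $[Z,f]$ as $\la Z,g\ra$, where $g\colon Z\to M\otimes Z$ is the mate of $fc_{X,Z}$. By the naturality of $c$, the defining relation of $\A$ becomes $\la Z,(1\otimes a)g\ra=\la Z',ga\ra$. Let $Q=Q(\lambda)$, with highest weight vector $\eta$. Since $c_{X,Q}(x\otimes\eta)=q^{(|x|,\lambda)}\eta\otimes x$, the vector $\ell(f)$ corresponds under \eqref{eq:frob} to the composite
\[
\Delta(\lambda)\to Q\xrightarrow{\ g\ }M\otimes Q\to M\otimes\nabla(\lambda).
\]
By (F1)--(F3), every map $\Delta(\lambda)\to M\otimes\nabla(\lambda)$ arises in this way.

Suppose that the composite vanishes. Then $g$ maps $\Delta(\lambda)$ into $M\otimes C$, where $C=\ker(Q\to\nabla(\lambda))$. Choose a surjection $a\colon Q'\to C$ whose kernel has a good filtration, with $Q'$ tilting and all its weights less than $\lambda$. By (F1), the restriction of $g$ to $\Delta(\lambda)$ lifts to $M\otimes Q'$, and the lift extends to $g'\colon Q\to M\otimes Q'$. The difference $g-(1\otimes a)g'$ factors through $Q/\Delta(\lambda)$. This quotient embeds in a tilting module $Q''$ with weights less than $\lambda$, in such a way that the cokernel has a Weyl filtration. By (F1) again, the difference factors as $Q\xrightarrow{b}Q''\xrightarrow{g''}M\otimes Q$. Hence
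\[
\la Q,g\ra=\la Q',g'a\ra+\la Q'',(1\otimes b)g''\ra\in\A_{<\lambda}.\qedhere
\]
\end{proof}

Take $B$ as in Lemma~\ref{lem:adapted}. For $b\in B$ choose $h_b=[Q(\lambda_b),f_b]$ with $\ell(f_b)=b$.

\begin{proposition}\label{prop:free}
The functor $\Phi$ is faithful and identifies $\A(\one,\one)$ with $R^W$. Let $a\in R^W$ act on morphisms by $h\mapsto h\otimes a$. Then $\Phi$ is $R^W$-linear, and $\A(X,Y)$ is a free $R^W$-module with basis $\{h_b\}_{b\in B}$.
\end{proposition}
\begin{proof}
For $\kappa\in\Lambda^+$, the image of $h_b\otimes O_{Q(\kappa)}$ under $\Phi$ is $e^{\lambda_b+\kappa}b$ plus terms with smaller exponents. These images are linearly independent over $\cA$.

We claim that the $h_b\otimes O_{Q(\kappa)}$ span $\A(X,Y)$. It suffices to treat $h=[Q(\lambda),f]$, and we use induction on $\lambda$. Write $\ell(f)=\sum a_bb$, where $b$ runs over the basis vectors with $\lambda-\lambda_b\in\Lambda^+$. Modulo $\A_{<\lambda}$, the element $h-\sum a_b\,h_b\otimes O_{Q(\lambda-\lambda_b)}$ has the form $[Q(\lambda),f']$ with $\ell(f')=0$. So it lies in $\A_{<\lambda}$, and the claim follows.

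For $X=Y=\one$ we obtain the basis $O_{Q(\kappa)}$, which $\Phi$ maps to a basis of $R^W$. All assertions follow.
\end{proof}

Restriction of modules defines a functor $\Res\colon\A\to\A_L$. Formula \eqref{eq:Phi} shows that $\Phi=\Phi_L\circ\Res$. As $\Phi_L$ is faithful, $\Res$ is $R^W$-linear.

\subsection{A determinant}
By Proposition~\ref{prop:free}, $\Phi$ induces a map between free $R$-modules of the same rank.

\begin{theorem}\label{thm:det}
Up to a unit of $R$, the determinant of $\Phi\colon R\otimes_{R^W}\A(X,Y)\to R\otimes\Hom_\h(X,Y)$ is
\[
\Pi(X,Y)=\prod_{\alpha\in\Sigma^+}\ \prod_{\mu\in\Lambda}\ \prod_{j\geq1}\ \delta_{\alpha,\,\la\mu,\alpha^\vee\ra+j}^{\ \rk X_\mu\cdot\rk Y_{\mu+j\alpha}} .
\]
\end{theorem}

For a ring homomorphism $t\colon R\to k$, let $\varphi_t$ be the specialization of $\Phi$ along $t$. The theorem rests on the following lemma.

\begin{lemma}\label{lem:corank}
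Let $k$ be a field, let $\alpha\in\Sigma^+$, and suppose that $t(\delta_{\alpha,m})=0$. Let $\mu$ be a weight with $j=m-\la\mu,\alpha^\vee\ra\geq1$, and put $\mu'=\mu+j\alpha$. Then the map
\begin{equation}\label{eq:block}
k\otimes\A(X,Y)\to k\otimes\big(\Hom_\cA(X_\mu,Y_\mu)\oplus\Hom_\cA(X_{\mu'},Y_{\mu'})\big)
\end{equation}
induced by $\varphi_t$ has a cokernel of dimension at least $\rk X_\mu\cdot\rk Y_{\mu'}$.
\end{lemma}

Let $\K$ be an algebraic closure of the fraction field of $\cA$. We write $H_{\alpha,m}$ for the zero set of $\delta_{\alpha,m}$ in the torus $\Hom(\Lambda,\K^\times)$.

\begin{proof}[Proof of Theorem~\ref{thm:det}, assuming Lemma~\ref{lem:corank}]
Let $d\in R$ be the determinant in the bases $\{h_b\}$ and $B$. For fixed $\alpha$ and $m$, the pairs $\{\mu,\mu'\}$ are disjoint, since they are orbits of the involution $\mu\mapsto s_\alpha\mu+m\alpha$. At each point of $H_{\alpha,m}$, the corank of $\Phi$ is therefore at least the exponent of $\delta_{\alpha,m}$ in $\Pi=\Pi(X,Y)$. The $\delta_{\alpha,m}$ with $\alpha\in\Sigma^+$ are squarefree and pairwise coprime in $\K[\Lambda]$. Hence $d=\Pi\, d'$ with $d'\in\K[\Lambda]$.

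Put $\kappa=\sum_b\lambda_b$. The exponents in $\Phi(h_b)$ are weights of $Q(\lambda_b)$. So the exponents in $d$ lie between $w_0\kappa$ and $\kappa$, and $e^\kappa$ has coefficient $1$. The exponents in $\Pi$ range from $0$ to $\sum_{\alpha\in\Sigma^+}n_\alpha\alpha$, where $n_\alpha=\sum_{j\geq1}\rk M_{j\alpha}$, and the two extreme coefficients are units of $\cA$. We claim that
\[
\sum_{\alpha\in\Sigma^+}n_\alpha\alpha=\kappa-w_0\kappa .
\]
Both sides lie in the span of the roots, and $n_\alpha$ depends only on the $W$-orbit of $\alpha$. The left side pairs with $\alpha_i^\vee$ to $2n_{\alpha_i}$, because $s_i$ permutes $\Sigma^+\setminus\{\alpha_i\}$. So does the right side, by Lemma~\ref{lem:adapted}(2). This proves the claim.

Now refine the dominance order to a total group order on $\Lambda$. The largest exponent in $d'$ is $w_0\kappa$, and the smallest is at least $w_0\kappa$. Thus $d'$ is a monomial, and its coefficient is a unit of $\cA$.
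\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corank}]
The lemma asserts that certain minors, which are elements of $R$, are divisible by $\delta_{\alpha,m}$. The ring $R/(\delta_{\alpha,m})$ is free over $\cA$ and becomes reduced over $\K$. It therefore suffices to treat $k=\K$ and $t$ in a dense subset of $H_{\alpha,m}$.

\emph{Step 1: $\alpha=\alpha_i$ is simple.} Write $E=E_i$, $K=K_i$ and $p=q^{(\alpha,\alpha)}$, so that $t(e^\alpha)=p^{-m}$. Fix $h=[Z,f]$. For a linear endomorphism $u$ of $Z_\K$ put
\[
\chi(u)(x)=\sum_z(1\otimes z^*)f(uz\otimes x).
\]
Let $\sigma_\nu$ be the operator $z\mapsto q^{(\nu,|z|)}t(e^{|z|})z$. Then $\varphi_t(h)=\chi(\sigma_\nu)$ on $X_\nu$.

On a tensor product, $E^n$ acts as $\sum_a\binom na_pE^aK^{n-a}\otimes E^{n-a}$, with Gaussian binomial coefficients. Since $f$ commutes with $E^n$, we have
\[
\sum_{a=0}^n\binom na_pE^aK^{n-a}\chi(uE^{n-a})=\sum_{a=0}^n\binom na_p\chi(E^{n-a}K^au)E^a .
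\]
Take $u=E^{j-n}\sigma_\mu$ with $0\leq n\leq j$, and restrict to $X_\mu$. We use three facts. First, $\sigma_\mu E=q^{(\mu,\alpha)}p^{-m}E\sigma_\mu$. Second, $K$ acts on $Y_{\mu+(j-a)\alpha}$ by $q^{(\mu,\alpha)}p^{j-a}$, and $q^{2(\mu,\alpha)}=p^{m-j}$. Third, $K^aE^{j-n}\sigma_\mu=p^{a(j-n)}E^{j-n}\sigma_{\mu+a\alpha}$. The identity becomes
\[
\sum_{a=0}^n\binom na_pp^{-a(n-a)}\Big(E^a\chi(E^{j-a}\sigma_\mu)-p^{a(j-a)}\chi(E^{j-a}\sigma_{\mu+a\alpha})E^a\Big)=0 .
\]
The expression in parentheses does not depend on $n$. By induction on $n$, it vanishes for all $a\leq j$. For $a=j$ this says that
\[
E^j\varphi_t(h)=\varphi_t(h)E^j\qquad\text{on }X_\mu .
\]
Over $\K$, the map $E^j\colon Y_\mu\to Y_{\mu'}$ is surjective if $m\geq0$, and $E^j\colon X_\mu\to X_{\mu'}$ is injective if $m\leq0$. In either case we have found $\rk X_\mu\cdot\rk Y_{\mu'}$ independent linear conditions on the image of \eqref{eq:block}.

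This proves the lemma, and hence Theorem~\ref{thm:det}, for root data with a single simple root.

\emph{Step 2: induction on the height of $\alpha$.} Suppose that $\alpha$ is not simple, and choose $i$ such that $s_i\alpha$ is a positive root of smaller height. Let $L$ be the Levi root datum for $J=\{i\}$, and let $t'=t\circ s_i\in H_{s_i\alpha,m}$. The points $t$ and $t'$ agree on $R^{W_L}$, so $\varphi_t$ and $\varphi_{t'}$ factor through the same map
\[
\K\otimes\A(X,Y)\to\K\otimes_{R^{W_L}}\A_L(X,Y).
\]
For general $t\in H_{\alpha,m}$, both are injective on its target, by Theorem~\ref{thm:det} for $L$. Thus $\varphi_t(h)\mapsto\varphi_{t'}(h)$ is an isomorphism between their images. It commutes with precomposition by $\xi_X$.

Under $\varphi_t$, this precomposition acts on the block of weight $\nu$ by $\epsilon_t(\nu)=q^{(\nu,\nu)}t(e^\nu)$. If $\nu-\mu\notin\Q\alpha$, then $\epsilon_t(\nu)\neq\epsilon_t(\mu)$ for general $t\in H_{\alpha,m}$. If $\nu=\mu+r\alpha$ and $r$ has denominator $n$, then
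\[
(\epsilon_t(\nu)/\epsilon_t(\mu))^n=q^{(\alpha,\alpha)nr(r-j)} .
\]
So for general $t$, a weight $\nu$ of $X$ satisfies $\epsilon_t(\nu)=\epsilon_t(\mu)$ exactly when $\nu\in\{\mu,\mu'\}$. The image of \eqref{eq:block} is therefore the $\epsilon_t(\mu)$-eigenspace in the image of $\varphi_t$. Since $\epsilon_{t'}(s_i\nu)=\epsilon_t(\nu)$, it is isomorphic to the image of \eqref{eq:block} for $(t',s_i\alpha,s_i\mu)$. Weight multiplicities are $W$-invariant, and the induction hypothesis applies.
\end{proof}

\subsection{A quotient}
For $t\colon R\to k$ let $\A_t=k\otimes_{R^W}\A$. This is the quotient of $k\otimes_\cA\A$ by the relations
\[
1_X\otimes O_Z=t(\ch Z)\,1_X .
\]
The functor $\varphi_t$ descends to a functor from $\A_t$ to $\Lambda$-graded $k$-modules. We call $t$ \emph{admissible} if $t(\delta_{\alpha,m})$ is a unit for all $\alpha\in\Sigma$ and $m\in\Z$. It suffices to check positive roots, as $\delta_{-\alpha,-m}$ is a unit multiple of $\delta_{\alpha,m}$. We write $\Kar$ for the completion under finite direct sums and summands.

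\begin{theorem}\label{thm:cartan}
For any commutative ring $k$ and any $t\colon R\to k$, the following are equivalent:
\begin{enumerate}
\item $t$ is admissible;
\item $\varphi_t$ is full;
\item $\varphi_t$ is an equivalence from $\Kar(\A_t)$ to the category of finitely generated projective $\Lambda$-graded $k$-modules.
\end{enumerate}
The functor $\varphi_t$ is faithful if and only if no $t(\delta_{\alpha,m})$ is a zero divisor. If $k$ is an algebraically closed field, then \textup{(1)} holds if and only if all the algebras $\A_t(X,X)$ are semisimple.
\end{theorem}
\begin{proof}
On $\A_t(X,Y)$, the functor $\varphi_t$ is given by a square matrix with determinant $t(\Pi(X,Y))$, up to a unit. Such a matrix is surjective, or equivalently bijective, exactly when its determinant is a unit. It is injective exactly when its determinant is not a zero divisor. Every weight occurs in some tilting module, and $\alpha^\vee\colon\Lambda\to\Z$ is surjective. So each $\delta_{\alpha,m}$ divides some $\Pi(X,Y)$. This proves all but the last assertion.

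Let $k$ be algebraically closed. Clearly (3) implies semisimplicity. For the converse we use Tits' deformation theorem \cite[Theorem 7.4.6]{GP}. It says that if a finite free algebra over a normal domain has a split generic fiber and a split semisimple specialization, then the decomposition map is a bijection on simple modules. Apply it to $k[\Lambda]\otimes_{R^W}\A(X,X)$. By Theorem~\ref{thm:det}, the generic fiber is split semisimple, and its simple modules are the weight spaces of $X$. If $\A_t(X,X)$ is semisimple, the weight spaces of $X_k$ are therefore pairwise non-isomorphic simple modules over it. Hence $\varphi_t$ is full.
\end{proof}

\begin{example}\label{ex:sl2}
For $\mathfrak{sl}_2$, let $z$ be the essential circle in the affine Temperley--Lieb category. Then
\[
\delta_{\alpha,m}\delta_{-\alpha,m}=q^{2m}\big((q^m+q^{-m})^2-z^2\big).
\]
Over a field, the criterion reads $z\neq\pm(q^m+q^{-m})$ for all $m$. The case $q=1$ and $z=0$ is the theorem of \cite{QW1}. It remains true exactly over those rings containing $\sqrt{-1}$ in which $2$ is invertible.
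\end{example}

\subsection{Levi subalgebras}
Fix a Levi root datum $L$. Call $t$ \emph{$L$-admissible} if $t(\delta_{\alpha,m})$ is a unit for all $\alpha\in\Sigma\setminus\Sigma_L$ and $m\in\Z$.

\begin{proposition}\label{prop:res}
The functor $\Res\colon\A_t\to\A_{L,t}$ is fully faithful if and only if $t$ is $L$-admissible.
\end{proposition}
\begin{proof}
Since $\Phi=\Phi_L\circ\Res$, the determinant of $R\otimes_{R^W}\A(X,Y)\to R\otimes_{R^{W_L}}\A_L(X,Y)$ is $\Pi(X,Y)/\Pi_L(X,Y)$, up to a unit. Now argue as for Theorem~\ref{thm:cartan}.
\end{proof}

For $g\colon X\otimes Z\to Y\otimes Z$, define a partial trace by
\[
\pTr_t(g)(x)=\sum_zt(e^{|z|})\,(1\otimes z^*)g(x\otimes z).
\]
For the rest of this subsection we assume that
\begin{equation}\label{eq:pivot}
t(e^{\alpha_j})=q^{-(\alpha_j,\alpha_j)}\qquad\text{for all }j\in J .
\end{equation}
This says that the torus element $t$ is the pivotal element $K_{-2\rho_L}$ of $L$ times a central element of $L$. Consequently $\pTr_t$ takes $L$-intertwiners to $L$-intertwiners. We set
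\[
\varphi_{L,t}[Z,f]=\pTr_t(f\circ c^L_{X,Z}).
\]
This defines a functor from $\A_{L,t}$ to $L$-modules over $k$. Indeed, tracing out $Z$ in a composite $h'h=[Z',f'][Z,f]$ leaves
\[
f'(1\otimes\varphi_{L,t}(h))c^L_{X,Z'}=f'c^L_{Y,Z'}(\varphi_{L,t}(h)\otimes1).
\]
The functor is the identity on planar morphisms, and it commutes with $1_{X'}\otimes_L-$, where $\otimes_L$ denotes the tensor product of $\A_L$. We also write $\varphi_{L,t}$ for its composite with $\Res$. For $J=\emptyset$ this is $\varphi_t$.

A \emph{left tensor ideal} of $\A_t$ is a two-sided ideal for composition that is stable under all the functors $1_{X'}\otimes-$. Fix a set $\mathcal Z$ of tilting modules whose tensor products generate all the $X_k$ under sums and summands. We may take $\mathcal Z$ finite, for example $\{Q(\omega)\}$ with $\omega$ running through generators of the monoid $\Lambda^+$.

\begin{theorem}\label{thm:levi}
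Assume \eqref{eq:pivot}.
\begin{enumerate}
\item The functor $\varphi_{L,t}$ on $\A_t$ is full if and only if $t$ is $L$-admissible.
\item In that case, let $\theta_Z\in\A_t(Z,Z)$ be the unique morphism that restricts to the planar $L$-morphism $\varphi_{L,t}(\xi_Z)$. The kernel of $\varphi_{L,t}$ is the left tensor ideal generated by the $\xi_Z-\theta_Z$ with $Z\in\mathcal Z$.
\item If in addition $k$ is a field, then the Karoubi envelope of the quotient by this ideal is equivalent to the category of tilting $L$-modules over $k$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
By (F1) and (F2), every $L$-intertwiner $X_k\to Y_k$ is a planar morphism of $\A_{L,t}$. So $L$-admissibility is sufficient, by Proposition~\ref{prop:res}.

Suppose that $t(\delta_{\alpha,m})$ is not a unit, where $\alpha\in\Sigma^+\setminus\Sigma_L$. Fullness is preserved by base change, so we may assume that $k$ is a field and $t(\delta_{\alpha,m})=0$. The coroot $\alpha^\vee$ is independent of the $\alpha_j^\vee$ with $j\in J$. We can therefore choose $\mu$ with $\la\mu,\alpha^\vee\ra=m-1$ and with $(\mu,\alpha_j)$ very negative for all $j\in J$. Put $\mu'=\mu+\alpha$, so that $(\mu',\mu')-(\mu,\mu)=m(\alpha,\alpha)$. Let $X=Q(\bar\mu)\oplus Q(\bar\mu')$, where a bar denotes the dominant $W$-conjugate.

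For a nonzero sum $\gamma$ of positive roots of $L$, the weights $\mu-\gamma$ and $\mu'-\gamma$ are longer than both $\mu$ and $\mu'$. Hence they are not weights of $X$. This has two consequences.

First, $c^L(x\otimes z)=q^{(|x|,|z|)}z\otimes x$ for $x\in X_\mu\oplus X_{\mu'}$, so $\varphi_{L,t}$ and $\varphi_t$ agree on these weight spaces. Second, an indecomposable $L$-summand of $X_k$ that has $\mu$ as a weight is the tilting module with lowest weight $\mu$, and it does not have $\mu'$ as a weight. The same holds with $\mu$ and $\mu'$ exchanged. Thus $\End_L(X_k)$ surjects onto $k\otimes(\End_\cA X_\mu\oplus\End_\cA X_{\mu'})$.

If $\varphi_{L,t}$ were full, then \eqref{eq:block} would be surjective for $Y=X$. This contradicts Lemma~\ref{lem:corank}.
\end{proof}

\begin{proof}[Proof of (2) and (3)]
By Proposition~\ref{prop:res} we may regard $\A_t$ as a full subcategory of $\A_{L,t}$. Let $\mathcal K\subset\A_t$ be the kernel of $\varphi_{L,t}$.

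\emph{Every left tensor ideal is stable under $1_{X'}\otimes_L-$.} For $\gamma\in\Lambda/\Z\Sigma_L$, let $p_\gamma$ be the projection of $X'$ onto its weights in $\gamma$. This is a planar $L$-morphism. By \eqref{eq:braid} and \eqref{eq:tensor},
\[
1_{X'}\otimes_Lh=\sum_\gamma(p_\gamma\otimes1)(1_{X'}\otimes h)(p_\gamma\otimes1).
\]

\emph{The kernel $\mathcal K$ is a left tensor ideal.} Define $\psi[Z,f]=\pTr_t(fc_{X,Z})$, using the braiding $c$ in place of $c^L$. Then $\psi(1_{X'}\otimes h)=1_{X'}\otimes\psi(h)$. Take $h=[Z,f]\colon X\to Y$ and $h'=[Z',f']\colon Y\to Y'$, and put $g=fc_{X,Z}$ and $g'=f'c_{Y,Z'}$. Then $\psi(h'h)$ is the partial trace over $Z'\otimes Z$ of
\[
(f'\otimes1_Z)(1_{Z'}\otimes g)(c_{X,Z'}\otimes1_Z).
\]
Conjugation by $1\otimes c_{Z,Z'}$ preserves the partial trace. By the naturality of $c$, it turns this map into
\[
(c_{Z,Y'}\otimes1_{Z'})(1_Z\otimes g')(c_{Z,Y}^{-1}g\otimes1_{Z'}).
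\]
Tracing out the last tensor factor in the two expressions gives
\[
\psi(h'h)=\pTr_t\big(f'(1\otimes\psi(h))c_{X,Z'}\big)=\pTr_t\big(c_{Z,Y'}(1\otimes\psi(h'))c_{Z,Y}^{-1}g\big).
\]
Hence $\psi$ descends to $\A_t$, and its kernel $\mathcal K'$ is a left tensor ideal.

Both $\mathcal K$ and $\mathcal K'$ are now stable under $1_{X'}\otimes_L-$. Such an ideal is determined by its morphisms with source $\one$, through the bijection $h\mapsto(1_{X^\vee}\otimes_Lh)\circ\mathrm{coev}$. On morphisms with source $\one$ we have $\psi=\varphi_{L,t}$. So $\mathcal K=\mathcal K'$.

\emph{Generators.} Let $\mathcal I\subset\mathcal K$ be the left tensor ideal generated by the $\xi_Z-\theta_Z$. A morphism $[Z,f]$ with source $X$ is the composite of a coevaluation, the wrap $D_{X\otimes Z^\vee,Z}$ and a planar morphism. Moreover $D_{X,Z'\otimes Z}=D_{Z\otimes X,Z'}D_{X\otimes Z',Z}$. So $\A_t$ is generated by planar morphisms and the wraps $D_{X,Z}$ with $Z\in\mathcal Z$. For these we have
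\[
D_{X,Z}=c^L_{X,Z}\circ(1_X\otimes_L\xi_Z)\equiv c^L_{X,Z}\circ(1_X\otimes_L\theta_Z)\pmod{\mathcal I}.
\]
Every morphism is thus congruent modulo $\mathcal I$ to a planar $L$-morphism. Since $\varphi_{L,t}$ is the identity on those, $\mathcal I=\mathcal K$.

For (3), let $\nu$ be dominant for $L$. Adding positive roots of $L$ makes $\nu$ longer, so $\nu$ is a maximal weight of $Q(\bar\nu)$ for $L$. The indecomposable tilting $L$-module with highest weight $\nu$ is therefore a summand of $Q(\bar\nu)_k$.
\end{proof}

\begin{remark}
In general $\theta_Z$ is found by solving a finite linear system. It can often be eliminated. Let $k$ be a field, and suppose that $\varphi_{L,t}(\xi_Z)$ is a scalar $u_\gamma$ on each summand $p_\gamma Z$. Suppose also that no $u_{\gamma'}\neq u_\gamma$ equals $t(q^{(\nu,\nu)}e^\nu)$ for a weight $\nu$ of $p_\gamma Z$. Then we may replace $\xi_Z-\theta_Z$ by $P(\xi_Z)$, where $P$ is the minimal polynomial of $\varphi_{L,t}(\xi_Z)$.

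Indeed, the faithfulness of $\Phi_L$ shows that $\prod_\nu(\xi_Z-q^{(\nu,\nu)}e^\nu)$ vanishes on $p_\gamma Z$, where $\nu$ runs over the weights of $p_\gamma Z$. So the factors $\xi_Z-u_{\gamma'}$ are invertible on this summand. For $L$-admissible $t$, both suppositions hold for every $Z$ when $t(q^{1/N})=1$. They also hold, for every $q$, for the vector representation of $\mathfrak{gl}_n$ and its dual.
\end{remark}

\subsection{Extremal weight projectors}
Let $\tR$ be obtained from $R$ by inverting the $W$-invariant elements $d_m=\prod_{\alpha\in\Sigma}\delta_{\alpha,m}$ for $m\in\Z$. Put
\[
\tA=\tR^W\otimes_{R^W}\A,\qquad \hA=\tR\otimes_{R^W}\A .
\]
By Theorem~\ref{thm:cartan}, $\Phi$ identifies $\hA(X,Y)$ with $\tR\otimes\Hom_\h(X,Y)$. In particular $\hA(X,X)$ contains the projections $P_\mu$ onto the weight spaces, and the nonzero ones are its primitive central idempotents.

The group $W$ acts on $\hA$ through $\tR$. By Proposition~\ref{prop:free}, the invariants form $\tA$. The action permutes the $P_\mu$ and fixes $\xi_X$. Since $\xi_XP_\mu=q^{(\mu,\mu)}e^\mu P_\mu$, it follows that $w(P_\mu)=P_{w\mu}$.

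\begin{definition}
For $\lambda\in\Lambda^+$, the \emph{extremal weight projector} is the idempotent
\[
T_\lambda=\sum_{\mu\in W\lambda}P_\mu\in\tA(Q(\lambda),Q(\lambda)).
\]
We also write $T_\lambda$ for the corresponding object of $\Kar(\tA)$.
\end{definition}

Over the fraction field of $R^W$, interpolation expresses $T_\lambda$ in terms of the full wrap:
\[
T_\lambda=\sum_{\mu\in W\lambda}\ \prod_{\nu\neq\mu}\frac{\xi-q^{(\nu,\nu)}e^\nu}{q^{(\mu,\mu)}e^\mu-q^{(\nu,\nu)}e^\nu},
\]
where $\nu$ runs over the distinct weights of $Q(\lambda)$. What we have shown is that all denominators other than the $d_m$ cancel. For admissible $t$, the image of $T_\lambda$ in $\A_t$ is sent by $\varphi_t$ to the projection onto the extremal weight spaces.

\begin{example}
For $\mathfrak{sl}_2$, let $U_1$ and $U_0$ be the two cap-cups on two strands, and let $D$ be the wrap. Inverting the Gram matrix of the two annular cups gives
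\[
T_2=\mathrm{id}_2+\frac{[2]\,(U_1+U_0)+z\,(DU_1+U_1D^{-1})}{[2]^2-z^2},\qquad [2]=q+q^{-1}.
\]
At $q=1$ and $z=0$ this is the projector $\mathrm{id}_2+U_1/2+U_0/2$ of \cite{QW1}.
\end{example}

We recall two facts about invariants of a standard parabolic subgroup $W'\subset W$. First, $R^{W'}$ is a polynomial ring over $\cA[\Lambda^{W'}]$, generated by orbit sums of the relevant $\omega_j$. Its localization $\tR^{W'}$ is therefore a regular unique factorization domain with $K_0=\Z$. Second, if $W'\subset W''$ are standard parabolic subgroups, then $R^{W'}$ is free over $R^{W''}$ of rank $[W'':W']$, by the Pittie--Steinberg theorem \cite{Ste}. Let $W_\lambda$ denote the stabilizer of $\lambda$.

\begin{theorem}\label{thm:proj}
We have $\End(T_\lambda)\cong\tR^{W_\lambda}$, and $\Hom(T_\lambda,T_\mu)=0$ for $\lambda\neq\mu$. The functors $\Hom(T_\lambda,-)$ give an equivalence between $\Kar(\tA)$ and the direct sum, over $\lambda\in\Lambda^+$, of the categories of finitely generated projective $\tR^{W_\lambda}$-modules.
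\end{theorem}
\begin{proof}
Extremal weights have multiplicity one. Hence $\End(T_\lambda)=(\prod_{\mu\in W\lambda}\tR P_\mu)^W\cong\tR^{W_\lambda}$, and different orbits give orthogonal objects.

Consider the ideal in $\tA(X,X)$ of morphisms that factor through direct sums of the $T_\lambda$. After extension of scalars to $\tR$ it contains every $P_\mu$. As $\tR$ is free over $\tR^W$, the ideal contains $1_X$. So every object is a summand of a direct sum of the $T_\lambda$, and the equivalence follows.
\end{proof}

\subsection{Product formula and decategorification}
For $\pi\in\Lambda$, let $\tau_\pi$ be the $\cA$-algebra automorphism $e^\nu\mapsto q^{2(\pi,\nu)}e^\nu$ of $R$. It sends $\delta_{\alpha,m}$ to $\delta_{\alpha,m+\la\pi,\alpha^\vee\ra}$, so it extends to $\tR$. Call an endomorphism of $\tR\otimes X\otimes Y$ \emph{triangular} if it is the sum of a \emph{diagonal part}, which preserves the weight in $Y$, and terms which raise that weight.

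\begin{lemma}\label{lem:triangular}
The tensor product of $\A$ extends to $\tA$. For $h\in\tA(X,X)$ and $h'\in\tA(Y,Y)$, the maps $\Phi(h\otimes1_Y)$ and $\Phi(1_X\otimes h')$ are triangular. Their diagonal parts on $X\otimes Y_\pi$ are $\tau_\pi(\Phi(h))\otimes1$ and $1\otimes\Phi(h')$.
\end{lemma}
\begin{proof}
For morphisms of $\A$, substitute \eqref{eq:tensor} into \eqref{eq:Phi} and use \eqref{eq:braid}. In $h\otimes1_Y$, the leading term of $c_{Z,Y}$ contributes a second factor $q^{(\pi,|z|)}$, and the other terms raise the weight in $Y$. In $1_X\otimes h'$, the leading term of $c_{X,Z}^{-1}$ cancels the factor in \eqref{eq:Phi} that comes from $X$. The other terms lower the weight in $X$, and hence raise it in $Y$.

The category $\tA$ is obtained from $\A$ by inverting the morphisms $1_X\otimes d_m$. To extend the tensor product, we must show that $1_X\otimes d_m\otimes1_Y$ is invertible in $\tA$. Its image under $\Phi$ is triangular with invertible diagonal entries $\tau_\pi(d_m)$. So it is invertible in $\hA$, and its inverse is $W$-invariant. The formulas for the diagonal parts extend to $\tA$ by multiplicativity.
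\end{proof}

\begin{theorem}\label{thm:product}
For all $\lambda,\mu\in\Lambda^+$ there is an isomorphism
\[
T_\lambda\otimes T_\mu\cong\bigoplus_{\nu\in\Lambda^+}T_\nu^{\oplus c_{\lambda\mu}^\nu}
\]
in $\Kar(\tA)$. The assignment $[T_\lambda]\mapsto m_\lambda$ is a ring isomorphism $K_0(\Kar(\tA))\cong\Z[\Lambda]^W$.
\end{theorem}
\begin{proof}
The functor $1_{Q(\lambda)}\otimes-$ is $R^W$-linear, so it extends $W$-equivariantly to $\hA$. On $Q(\lambda)\otimes Q(\mu)$, the idempotents $P_\nu$, $T_\lambda\otimes1$ and $1\otimes P_{\mu'}$ commute with each other. For $\lambda'\in\Lambda$ and $\mu'\in W\mu$ put
\[
e_{\lambda',\mu'}=P_{\lambda'+\mu'}\,(T_\lambda\otimes1)(1\otimes P_{\mu'}).
\]
These are orthogonal idempotents with sum $T_\lambda\otimes T_\mu$, and $w(e_{\lambda',\mu'})=e_{w\lambda',w\mu'}$. The rank of a triangular idempotent is the trace of its diagonal part. By Lemma~\ref{lem:triangular}, $e_{\lambda',\mu'}$ therefore has rank one if $\lambda'\in W\lambda$, and vanishes otherwise.

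Consider one $W$-orbit in $W\lambda\times W\mu$. Choose a representative such that $\nu=\lambda'+\mu'$ is dominant and $\mu'$ is dominant for $W_\nu$. Its stabilizer $W'\subset W_\nu$ is then a standard parabolic subgroup. The idempotent
\[
e=\sum_{w\in W/W'}w(e_{\lambda',\mu'})
\]
lies in $\tA$. It has rank $n=[W_\nu:W']$ in each weight of $W\nu$, and rank zero in all other weights. By Theorem~\ref{thm:proj} it corresponds to a projective $\tR^{W_\nu}$-module $H=\Hom(T_\nu,e)$ of rank $n$. We show that $H$ is free.

The homomorphism
\[
\tR^{W'}\to\End(e),\qquad r\mapsto\sum_{w\in W/W'}w(r\,e_{\lambda',\mu'}),
\]
extends the $\tR^{W_\nu}$-module structure of $H$ to an $\tR^{W'}$-module structure. The ring $\tR^{W'}$ is regular, and it is free of rank $n$ over the regular ring $\tR^{W_\nu}$. Since $H$ is projective over the smaller ring, it is maximal Cohen--Macaulay over the larger one. By the Auslander--Buchsbaum formula it is projective over $\tR^{W'}$, necessarily of rank one. Unique factorization gives $H\cong\tR^{W'}$, which is free over $\tR^{W_\nu}$.

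Thus $e\cong T_\nu^{\oplus n}$. Here $n$ is the number of pairs in the orbit with sum $\nu$, so summing over all orbits gives the product formula.

By Theorem~\ref{thm:proj} and $K_0(\tR^{W_\lambda})=\Z$, the classes $[T_\lambda]$ form a basis of $K_0(\Kar(\tA))$. By the product formula, they multiply according to \eqref{eq:mult}.
\end{proof}

\begin{remark}
If $t$ is admissible and $t(q^{1/N})=1$, then the braiding is symmetric, and the tensor product descends to $\A_t$. Theorem~\ref{thm:product} then specializes to $\Kar(\A_t)$. For $\mathfrak{sl}_2$ it recovers the product formula of \cite{QW1}, and for $\mathfrak{gl}_n$ it extends the categorification of power sums in \cite{QW2} to all monomial symmetric polynomials.
\end{remark}

\end{document}
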